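# Incompressible closing and connecting lemmas on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kryzhevich and Stepanov proved that a bounded incompressible vector field on $\mathbb R^d$ with vanishing mean drift has a small perturbation for which every point is nonwandering. Their perturbation is in general compressible. We prove that it can be taken incompressible, under the same hypotheses and in the same norms. For $d\ge3$, under their $C^1$ hypotheses, we prove more. A compactly supported, $C^1$-small, incompressible perturbation joins any two given points by an orbit, and a generic incompressible perturbation vanishing at infinity has a dense orbit and dense periodic orbits. The main tool is a connecting lemma for pseudo-orbits whose constants do not depend on the size of the region visited.

## 1. Introduction

Let $d\ge2$. We write $\varphi^Y_t$ for the flow of a vector field $Y$, and $\|Y\|_{C^1}=\max(\|Y\|_\infty,\|DY\|_\infty)$. The *mean drift* of a bounded field $V$ is
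$$\operatorname{dr}(V)=\inf_{\ell>0}\ \sup_x\Big|\ell^{-d}\int_{[0,\ell]^d}V(x+y)\,dy\Big|.$$
Tiling large cubes by small ones shows that the infimum is also the limit as $\ell\to\infty$.

Call $V$ *admissible* if it is bounded, locally Lipschitz and divergence-free, and $\operatorname{dr}(V)=0$. Call it *regular* if it is $C^1$ and $DV$ is bounded and uniformly continuous.

### Previous results

Burago, Ivanov and Novikov [4] proved that, for admissible $V$, any point can be steered to any other along $\dot x=V(x)+u(t)$ with arbitrarily small $u$. The later papers [5, 3] treat time-dependent currents and travel times for such controlled paths.

Kryzhevich and Stepanov [7, Theorem 4.8] proved that for admissible $V$ there is $W$ with $\|W\|_\infty<\varepsilon$ such that every point is nonwandering for $V+W$. For regular $V$ they obtain $\|W\|_{C^1}<\varepsilon$, and deduce that any one given point can be made periodic or stationary [7, Theorem 4.14]. Their $W$ is in general not divergence-free [7, Remark 4.10], and the invariant measure they construct is infinite.

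Their sequel [8] joins two given points of $\mathbb R^d$ by an explicit control $u(t)$. It joins them by a $C^1$-small change of the field only on compact manifolds.

On compact manifolds the conservative theory is well developed. Pugh and Robinson [10] proved the volume-preserving version of Pugh's closing lemma [9]. Building on Hayashi's connecting lemma [6, 11], Bonatti and Crovisier [2] proved a connecting lemma for pseudo-orbits and generic transitivity of volume-preserving diffeomorphisms. Bessa [1] proved generic topological mixing of incompressible flows.

To my knowledge, [7, 8] are the best previous perturbation results for admissible fields on $\mathbb R^d$.

### New results

Let $\mathcal W$ be the closure, in the norm $\|\cdot\|_{C^1}$, of the compactly supported divergence-free $C^1$ fields. It is a Banach space. Its elements and their derivatives vanish at infinity.

**Theorem 1.** *Let $d\ge3$ and let $V$ be admissible and regular.*

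*(a) For all $p,q\in\mathbb R^d$ and $\varepsilon>0$ there is a compactly supported divergence-free $C^1$ field $W$ with $\|W\|_{C^1}<\varepsilon$ and $\varphi_t^{V+W}(p)=q$ for some $t>0$. If $p=q$, this orbit can be taken nonconstant.*

*(b) For every $W$ in a dense $G_\delta$ subset of $\mathcal W$, the field $V+W$ has a forward orbit that is dense in $\mathbb R^d$, and its nonconstant periodic orbits are dense in $\mathbb R^d$.*

The next theorem is the main theorem of [7] with incompressibility added to the conclusion.

**Theorem 2.** *Let $d\ge2$, let $V$ be admissible and let $\varepsilon>0$. There is a locally Lipschitz divergence-free $W$ with $\|W\|_\infty\le\varepsilon$ such that every point is nonwandering for $V+W$. If $V$ is regular, or if $d=2$, one can have $\|W\|_{C^1}\le\varepsilon$.*

If compressible perturbations are allowed, the invariant measure of [7] can be made finite, and the hypotheses can be weakened. Put $\langle x\rangle=\sqrt{1+|x|^2}$.

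**Theorem 3.** *Let $V$ be bounded, locally Lipschitz and divergence-free, and let $\varepsilon>0$. For all small $\tau>0$ there is a field $W$, of class $C^{1,\beta}_{loc}$ for every $\beta<1$, such that $\|W\|_\infty\le\operatorname{dr}(V)+\varepsilon$ and $V+W$ preserves the finite measure $e^{-\tau\langle x\rangle}dx$. If $V$ is Lipschitz, one can also have $\|DW\|_\infty\le\varepsilon$.*

Constant fields show that the term $\operatorname{dr}(V)$ cannot be lowered in general. Planar flows have no dense orbits, so Theorem 1(b) needs $d\ge3$. For incompressible perturbations with $d\ge3$, we do not claim recurrence of almost every point or smallness in norms stronger than $C^1$.

### Method

The compact theory cannot simply be localized. For $V=(0,\dots,0,\sin x_1)$, a pseudo-orbit that returns to a starting point with $x_1=\pi/2$ must travel arbitrarily far as its jumps become small. We therefore need a connecting lemma whose permitted jump size is independent of the distance travelled (Proposition 7). That lemma forbids jumps near short periodic orbits, so we also construct pseudo-orbits that never jump there (Proposition 6).

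The scheme of Proposition 7, with a tower, a linear lemma and two rounds of shortcuts, is due to Pugh, Hayashi, and Bonatti–Crovisier [9, 6, 2]. We prove all the uniform versions needed. Skew-symmetric potentials are standard in homogenization, and identity (1) below is the usual way to build drifts with a prescribed invariant density.

We use the theorems of Liouville, Poincaré, Baire and Sard–Smale, and two further classical facts.

* **Sierpiński's theorem.** A compact connected metric space is not a countable disjoint union of two or more nonempty closed sets.
* **The Lovász local lemma.** Suppose finitely many events each have probability at most $\mathsf p$, and each is independent of the family of all but at most $\mathsf n$ of the others. If $e\,\mathsf p(\mathsf n+1)\le1$, then with positive probability none occurs.

## 2. Potentials

All matrix fields below are skew-symmetric, and $(\operatorname{div}A)_i=\sum_j\partial_jA_{ij}$. Thus $\operatorname{div}A$ is always divergence-free. The symbol $C_b^\infty$ means that the function and each of its derivatives are bounded. Fix a smooth, nonincreasing, compactly supported $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$.

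**Lemma 4.** *Let $V$ be bounded, locally Lipschitz and divergence-free, and let $\varepsilon>0$. Then $V=\operatorname{div}A+\bar V$, where:*

* *$A$ is bounded and is $C^{1,\beta}_{loc}$ for every $\beta<1$;*
* *$\bar V$ is smooth, $\|\bar V\|_\infty\le\operatorname{dr}(V)+\varepsilon$ and $\|D\bar V\|_\infty\le\varepsilon$.*

*If $V$ is Lipschitz, or $C_b^\infty$, then so is $A$.*

*Proof.* The kernel
$$E(x)=\chi(|x|/R)\,\frac{x}{|S^{d-1}|\,|x|^d}$$
is integrable and compactly supported. It satisfies $\operatorname{div}E=\delta_0-\omega_R$, where $\omega_R=R^{-d}\omega(\cdot/R)$ is a smooth probability density. Put
$$A_{ij}=E_j*V_i-E_i*V_j,\qquad \bar V=\omega_R*V.$$
Since $\operatorname{div}V=0$, we get $\operatorname{div}A=V-\bar V$. The regularity of $A$ follows by putting derivatives on $V$ and using $\|E(\cdot+h)-E\|_{L^1}=O(|h|^\beta)$.

We have $\|D\bar V\|_\infty=O(1/R)$. If $b$ is the normalized indicator of a fixed cube, then $\|\omega_R-\omega_R*b\|_{L^1}\to0$ as $R\to\infty$. Hence $\limsup_R\|\bar V\|_\infty\le\|b*V\|_\infty$ for every such $b$. Take $R$ large. ∎

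Suppose that $A$ and $\operatorname{div}A$ are bounded and locally Lipschitz. Let $f$ be smooth, with bounded gradient and $f(x)\ge|x|-C$. For $\tau>0$,
$$e^{-\tau f}\big(\operatorname{div}A-\tau A\nabla f\big)=\operatorname{div}\big(e^{-\tau f}A\big).\tag{1}$$
The right side is divergence-free. So the flow of $\operatorname{div}A-\tau A\nabla f$ preserves the finite measure $e^{-\tau f}dx$. In particular, recurrent points of its time-one map are dense.

**Proof of Theorem 3.** Apply Lemma 4 with $\varepsilon/2$, put $W=-\bar V-\tau A\nabla\langle x\rangle$, and use (1). ∎

**Lemma 5.** *Let $d\ge3$, let $\gamma$ be a smooth embedded compact arc or circle, and let $u$ be a smooth vector field along $\gamma$ vanishing near any endpoints. For every neighbourhood $O$ of $\operatorname{supp}u$ there is a matrix field $\Theta\in C_c^\infty(O)$ with $\operatorname{div}\Theta=u$ on $\gamma$ and $\|\operatorname{div}\Theta\|_\infty\le C_d\|u\|_\infty$.*

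*Proof.* Let $\pi$ be the nearest-point projection to $\gamma$, and let $y=x-\pi(x)$. Split $u$ into tangential and normal parts, and put
$$a=\Big(\frac{u^\parallel}{d-1}+\frac{u^\perp}{d-2}\Big)\circ\pi,\qquad \Theta_{ij}=\chi(|y|/s)\,(a_iy_j-y_ia_j).$$
On $\gamma$ we have $y=0$, and $Dy$ is the normal projection. Hence $\operatorname{div}\Theta=(d-1)a-a^\perp=u$ there. Everywhere, $|\operatorname{div}\Theta|\le C_d\|a\|_\infty+O(s)$. Take $s$ small. ∎

**Proof of Theorem 2.** For regular $V$ and $d\ge3$, the assertion follows from Theorem 1(b), proved below. Two cases remain.

*The case $d=2$.* Write $V=\nabla^\perp H$. By Lemma 4, $H$ is the sum of a bounded function and an $\varepsilon/2$-Lipschitz function. So $H+\varepsilon\langle x\rangle$ has compact sublevel sets. These are invariant under the area-preserving flow of $V+W$, where $W=\varepsilon\nabla^\perp\langle x\rangle$. Poincaré recurrence finishes this case.

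*The case $d\ge3$, with the uniform norm.* Apply Lemma 4, and smooth the potential using a partition of unity. This gives a bounded smooth $A_0$ with $\|\operatorname{div}A_0-V\|_\infty\le\varepsilon/2$. Enumerate the rational balls as $U_1,U_2,\dots$. We construct $A_n=A_{n-1}+\Theta_n$, with $\Theta_n\in C_c^\infty$, and an orbit segment $\gamma_n$ of $\operatorname{div}A_n$ from $U_n$ to $U_n$ of duration at least $n$.

Choose $R_n\ge n$ so that $B(0,R_n)$ contains $U_n,\gamma_1,\dots,\gamma_{n-1}$. Take $f$ as in (1), constant on $B(0,R_n+1)$, and put $u=-\tau A_{n-1}\nabla f$. By recurrence, $\operatorname{div}A_{n-1}+u$ has an orbit segment $\gamma_n$ from $U_n$ to $U_n$ of duration at least $n$.

If $\gamma_n$ is a point, put $\Theta_n=0$. Otherwise Lemma 5 gives $\Theta_n$, supported outside $B(0,R_n)$, with $\operatorname{div}\Theta_n=u$ on $\gamma_n$. If $\tau$ was chosen small enough, then $\|\operatorname{div}\Theta_n\|_\infty\le2^{-n-1}\varepsilon$.

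The sum $A_0+\sum\Theta_n$ is locally finite. Its divergence is within $\varepsilon$ of $V$ and has every $\gamma_n$ as an orbit segment. So every point is nonwandering for it. ∎

## 3. Reduction of Theorem 1 to two propositions

From now on $d\ge3$ and $k=d-1$. Given an integer $T\ge2$ and a field $X$ with $\|X\|_{C^1}\le\Lambda$ and flow $\varphi_t$, put
$$g_X(x)=\min_{1\le t\le T}|\varphi_t(x)-x|.$$
The set $\{g_X=0\}$ consists of the zeros of $X$ and the periodic orbits of period at most $T$. Gronwall's inequality gives
$$e^{-\Lambda|s|}g_X(x)\le g_X(\varphi_sx)\le e^{\Lambda|s|}g_X(x).\tag{2}$$

An *$(\eta,\delta)$-pseudo-orbit* is a sequence $x_0,\dots,x_n$, $n\ge1$, such that for each $j<n$ either $x_{j+1}=\varphi_1(x_j)$, or
$$|x_{j+1}-\varphi_1(x_j)|\le\eta,\qquad g_X(x_j)\ge\delta,\qquad j\le n-T.$$

**Proposition 6.** *Fix $T\ge2$ and $p,q\in\mathbb R^d$. Let $X_0=\operatorname{div}A_0$ with $A_0\in C_b^\infty$ and $\|X_0\|_{C^1}<\Lambda$. Arbitrarily $C^1$-close to $X_0$ there is a divergence-free $X\in C_b^\infty$ with the following property. For almost every $h\in B(0,1)$ there is $\delta>0$ such that, for every $\eta>0$, some $(\eta,\delta)$-pseudo-orbit of $X$ goes from $p+h$ to $q+h$.*

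**Proposition 7 (uniform connecting lemma).** *Given $\Lambda\ge1$ and $\varepsilon>0$, there is $T=T(d,\Lambda,\varepsilon)$ with the following property. Let $X\in C_b^\infty$ be divergence-free with $\|X\|_{C^1}\le\Lambda$, and let $\delta>0$. Then there is $\eta>0$ such that, for every $(\eta,\delta)$-pseudo-orbit from a point $p$ to a point $q$, there is a divergence-free $W\in C_c^\infty$ with*
$$\|W\|_{C^1}\le\varepsilon,\qquad W(p)=0,\qquad \varphi_t^{X+W}(p)=q\ \text{ for some }t>0.$$

**Proof of Theorem 1.** (a) We may assume $\varepsilon<1$. Put $\Lambda=\|V\|_{C^1}+2$ and take $T$ from Proposition 7. Since $V$ is regular, its mollifications converge to it in $\|\cdot\|_{C^1}$, and they are admissible. Lemma 4 therefore gives $X_0=\operatorname{div}A_0$, with $A_0\in C_b^\infty$, arbitrarily $C^1$-close to $V$.

Take $X$ from Proposition 6 with $\|X-V\|_{C^1}<\varepsilon$. Choose $h$ as in that proposition, so small that $\|X(\cdot+h)-X\|_{C^1}<\varepsilon$. The proof of Proposition 6 also gives $X(p+h)\ne0$. Proposition 7 provides $W_0$ such that an orbit of $X+W_0$ goes from $p+h$ to $q+h$.

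The smooth field $Y=(X+W_0)(\cdot+h)$ thus has a nonconstant orbit segment from $p$ to $q$. The field $Z=Y-V$ is divergence-free, and $\|Z\|_{C^1}\le3\varepsilon$.

It remains to cut off $Z$. The matrix field
$$\Theta_{ij}(x)=\int_0^1t^{d-2}\big(Z_i(tx)x_j-Z_j(tx)x_i\big)\,dt$$
satisfies $\operatorname{div}\Theta=\int_0^1\frac{d}{dt}\big(t^{d-1}Z(tx)\big)dt=Z$. Moreover, $|\Theta|+|D\Theta|\le C_d(1+|x|)\|Z\|_{C^1}$. For $R\ge1$ and $\chi_R=\chi(|x|/R)$, put
$$W=\operatorname{div}(\chi_R\Theta)=\chi_RZ+\Theta\nabla\chi_R.$$
Then $\|W\|_{C^1}\le C_d\varepsilon$ independently of $R$, and $V+W=Y$ on $B(0,R)$. Take $R$ so large that this ball contains the orbit segment. Since $\varepsilon$ is arbitrary, (a) follows.

(b) When $p=q$, we can make the periodic orbit *nondegenerate*, meaning that its linear return map $P\in SL_k(\mathbb R)$ does not have the eigenvalue $1$. To do this, before the cutoff take a flow box $(y,t)$ around a piece $\{y=0\}$ of the orbit, in which $Y=\partial_t$ and the volume is $dy\,dt$. Add the field $\beta(t)w(y)$. Here $\beta$ is a bump function of integral $1$, and $w$ is small, compactly supported, divergence-free, and equal to $Sy$ near $0$, with $\operatorname{tr}S=0$.

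The linear return map, based at the entrance of the box, becomes $Pe^S$. The function $Q\mapsto\det(Q-I)$ is analytic and not identically zero on the connected group $SL_k(\mathbb R)$, since $k\ge2$. So there are arbitrarily small $S$ that make the orbit nondegenerate.

For $W\in\mathcal W$, the field $V+W$ is admissible and regular, so (a) applies to it. Hence, for rational balls $U,U'$, each of the following open conditions on $W\in\mathcal W$ is dense:

* some forward orbit of $V+W$ starting in $U$ meets $U'$;
* some nondegenerate periodic orbit of $V+W$ meets $U$.

By Baire's theorem, all these conditions hold on a dense $G_\delta$ set. For such $W$, periodic orbits are dense. Also, for each $U'$, the points whose forward orbit meets $U'$ form an open dense set. Baire's theorem in $\mathbb R^d$ gives a dense forward orbit. ∎

## 4. Proof of Proposition 6

By a *closed orbit* we mean a zero or a periodic orbit. In Steps 1 and 2 all perturbations are taken small enough to keep $C^1$ norms below $\Lambda$.

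### Step 1. Countably many closed orbits in a ball

*Claim.* Let $Y\in C_b^\infty$ and let $O$ be an open ball. There is a smooth $\Theta$ supported in $\bar O$, with $\|\operatorname{div}\Theta\|_{C^1}$ arbitrarily small, such that $Y+\operatorname{div}\Theta$ has only countably many closed orbits contained in $O$.

Choose $\Theta_1,\Theta_2,\dots$ whose span is $C^1$-dense among the matrix fields in $C_c^\infty(O)$, scaled so that $\|\Theta_j\|_{C^{j+2}}\le2^{-j}$. For $a\in\ell^2$ put
$$Y_a=Y+\sum_ja_j\operatorname{div}\Theta_j,\qquad F(a,x,t)=\varphi_t^{Y_a}(x)-x.$$
Suppose that $x$ has least period $t>0$ for $Y_a$ and that its orbit lies in $O$. By density, the range of $\partial_aF$ contains
$$\int_0^tD\varphi^{Y_a}_{t-s}\,(\operatorname{div}\Theta)(\varphi^{Y_a}_sx)\,ds$$
for every $\Theta\in C_c^\infty(O)$. By Lemma 5, $\operatorname{div}\Theta$ can be prescribed freely along the orbit. So $\partial_aF$ is onto.

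Apply parametric transversality (Sard–Smale) on the open set where $\partial_aF$ is onto. For residual $a$, the zeros of $F(a,\cdot,\cdot)$ in that set form a one-dimensional manifold. Each periodic orbit in $O$, paired with its least period, is a component of this manifold. Hence there are countably many such orbits.

Likewise $(a,x)\mapsto Y_a(x)$ is a submersion on $\ell^2\times O$, so for residual $a$ the zeros of $Y_a$ in $O$ are isolated. This proves the claim.

### Step 2. Uniformly bounded clusters

A *$\delta$-chain* is a finite sequence of points with consecutive distances at most $\delta$. We always take $\delta\le1$. Put $R=\Lambda T+d+1$ and $O_z=B(z,R+\Lambda T+1)$.

Say that $Y$ is *$\delta$-sparse at $z$* if every $\delta$-chain in $\{g_Y\le\delta\}\cap\bar B(z,R)$ has diameter less than $\Lambda T$. This depends only on $Y|_{O_z}$, and it remains true when $\delta$ decreases.

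Suppose that $Y$ has countably many closed orbits in $O_z$. Then, for some $\delta>0$, every field uniformly $\delta$-close to $Y$ on $O_z$ is $\delta$-sparse at $z$. Otherwise, a Hausdorff limit of offending chains as $\delta\to0$ would be a compact connected subset of $\{g_Y=0\}\cap\bar B(z,R)$ of diameter at least $\Lambda T$. By Sierpiński's theorem it would lie in one closed orbit. But the orbits in $\{g_Y=0\}$ have diameter at most $\Lambda T/2$.

The translates of $X_0$ have compact closure in $C^\infty_{loc}$. Apply Step 1 and the preceding paragraph to each field in this closure, and take a finite subcover. For any $\varepsilon_1>0$ we obtain $\delta_1>0$ and a finite list of smooth matrix fields $\Theta$, supported in $\bar O_0$, with $\|\operatorname{div}\Theta\|_{C^1}<\varepsilon_1$ and the following property:

> For every $z$ there is a $\Theta$ in the list such that all fields $\delta_1$-close on $O_z$ to $X_0+\operatorname{div}\Theta(\cdot-z)$ are $\delta_1$-sparse at $z$.

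Partition $\mathbb Z^d$ into finitely many classes so that the balls $\bar O_z$ within a class are disjoint. Make the above perturbation simultaneously at all $z$ of the first class. Since the list is finite, the new field is again the divergence of a $C_b^\infty$ matrix field.

Repeat the argument with the new field and the second class, and so on, choosing $\varepsilon_{j+1}<\frac14\min(\varepsilon_j,\delta_j)$. Later perturbations then preserve the sparseness obtained earlier. Finally, with a still smaller perturbation, apply Step 1 on a ball containing the $(\Lambda T+2)$-neighbourhood of the segment $[p,q]$.

We obtain $X=\operatorname{div}A$, with $A\in C_b^\infty$, as close to $X_0$ as we wish. Write $g=g_X$. For some $\delta_*>0$:

**(i)** every $\delta_*$-chain in $\{g\le\delta_*\}$ has diameter less than $\Lambda T$;

**(ii)** within distance $1$ of $[p,q]$, the set $\{g=0\}$ is covered by countably many points and smooth curves.

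For (i), note that an offending chain contains a subchain of diameter at least $\Lambda T$ that stays within $\Lambda T+1$ of its first point. This subchain lies in some $\bar B(z,R)$ with $z\in\mathbb Z^d$, contradicting sparseness.

### Step 3. A weight that is constant on each cluster

Call the equivalence classes of $\{g\le\delta_*\}$ under $\delta_*$-chains *clusters*. They have diameter at most $\Lambda T$ and mutual distances at least $\delta_*$.

On the $\delta_*/3$-neighbourhood of a cluster $\mathcal C$, let $f_0$ be the constant $\inf_{y\in\mathcal C}|y|$. Then $f_0(x)-|x|$ is bounded and Lipschitz on the union of these neighbourhoods. Extend it to a bounded Lipschitz function on $\mathbb R^d$, add $|x|$, and mollify at scale $\delta_*/6$. The resulting smooth function $f$ satisfies
$$\|\nabla f\|_\infty<\infty,\qquad f\ge|x|-C,\qquad \nabla f=0\ \text{ on }\{g\le\delta_*\}.$$

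Let $\Phi$ be the time-one map of $X-\tau A\nabla f$. By (1), its recurrent points are dense. Also $\|\Phi-\varphi_1\|_\infty=O(\tau)$. By (2),
$$\Phi(x)=\varphi_1(x)\quad\text{whenever } g(x)\le e^{-\Lambda}\delta_*.\tag{3}$$

### Step 4. The pseudo-orbit

By (ii), the vectors $h\in B(0,1)$ for which $[p,q]+h$ meets $\{g=0\}$ lie in countably many smooth images of two-dimensional sets. They form a null set, since $d\ge3$.

For any other $h$, the compact connected set
$$\Gamma=([p,q]+h)\cup\varphi_{[-T,0]}(q+h)$$
misses $\{g=0\}$. In particular $X(p+h)\neq0$. Choose $0<\delta\le e^{-\Lambda}\delta_*$ with $g\ge2\delta$ on $\Gamma$.

Given $\eta$, fix $\tau$ with $\|\Phi-\varphi_1\|_\infty<\eta/2$. For small $s>0$, choose $\Phi$-recurrent points $y_1,\dots,y_l$ within $s$ of $\Gamma$ such that
$$p+h,\ y_1,\ \dots,\ y_l,\ \varphi_{-T}(q+h)$$
is an $s$-chain. Choose $n_i\ge1$ with $|\Phi^{n_i}y_i-y_i|<s$. Consider the sequence
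$$p+h,\quad \Phi y_1,\dots,\Phi^{n_1}y_1,\quad\dots,\quad\Phi y_l,\dots,\Phi^{n_l}y_l,\quad\varphi_{1-T}(q+h),\dots,\varphi_0(q+h).$$
Inside the $\Phi$-blocks, errors are below $\eta/2$. By (3), they occur only where $g\ge\delta$. At the junctions, errors are at most $\eta/2+2e^\Lambda s$, and they occur within $2s$ of $\Gamma$. For small $s$, this is an $(\eta,\delta)$-pseudo-orbit. ∎

## 5. Proof of Proposition 7

The constants will be chosen in the order $\lambda,N,T,r,m,\eta$. The first three depend only on $d,\Lambda,\varepsilon$. A constant written simply as $C$ may depend on $X,\delta,T$, but never on the position in $\mathbb R^d$.

### 5.1. Local facts

For the moment let $T\ge2$ be arbitrary. Put
$$G_j=\{g_X\ge\delta e^{-j\Lambda T}\},\qquad j=0,1,2.$$
By (2), $\varphi_t(G_j)\subset G_{j+1}$ for $|t|\le T$ and $j=0,1$. Since $g_X\le e^\Lambda|X|$, the speed $|X|$ is bounded below on $G_2$.

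For $z\in G_2$, let $H(z)$ be the hyperplane through $z$ normal to $X(z)$, and let $D(z,s)=H(z)\cap B(z,s)$. For all sufficiently small $r_0$, uniformly in $z\in G_2$, the following hold.

**(F1)** On $B(z,2r_0)$ we have $|X-X(z)|\le|X(z)|/10$. For $s\le r_0$, the orbit of $x\in B(z,s)$ crosses $D(z,2s)$ at a time $t$ with $|t|\le1/10$. The crossing point and time are smooth functions of $x$, with first and second derivatives bounded by $C$.

**(F2)** Two distinct visits of an orbit to $D(z,2r_0)$ are more than $T$ apart in time.

Fact (F1) is the implicit function theorem. For (F2), transversality bounds any return time $t$ below by a uniform $t_0>0$. If $t\le T$, some multiple $jt$ with $j\le1+1/t_0$ lies in $[1,T]$. Gronwall's inequality then gives $|\varphi_{jt}z-z|\le Cr_0$. For small $r_0$ this contradicts $z\in G_2$.

Let $\nu=X(z)/|X(z)|$. Because $X$ is divergence-free, volume in the coordinates $(y,t)\mapsto\varphi_t(y)$, $y\in D(z,2r_0)$, is
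$$J(y)\,dy\,dt,\qquad J=X\cdot\nu.\tag{4}$$

**Lemma 8 (one push).** *There is $\lambda=\lambda(d,\Lambda,\varepsilon)\ge2$ such that the following holds if $r_0$ is small enough. Let $z\in G_2$ and $a,b\in H(z)$. Suppose that the disc $\Delta=H(z)\cap\bar B(a,\lambda|b-a|)$ lies in $D(z,r_0)$. Then there is a smooth divergence-free $W$, compactly supported in $\varphi_{(0,1/2)}(\Delta)$, with $\|W\|_{C^1}\le\varepsilon$, such that the $(X+W)$-orbit of $a$ runs inside $\varphi_{[0,1/2]}(\Delta)$ to $\varphi_{1/2}(b)$.*

*Proof.* If $a=b$, take $W=0$. Otherwise put $v=b-a$. On $\nu^\perp\cong\mathbb R^k$ take a divergence-free field $w_0$, supported in the open unit ball and equal to $v/|v|$ on the ball of radius $1/2$. Such a field exists because $k\ge2$. By rotating one fixed field we may assume $\|w_0\|_{C^1}\le C_d$. Put
$$w(y)=\frac{c\,|v|}{J(y)}\,w_0\Big(\frac{y-a}{\lambda|v|}\Big),\qquad c=\int_0^1J(a+sv)\,ds.$$
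Then $\operatorname{div}(Jw)=0$, and the time-one map of $w$ takes $a$ to $b$. Moreover,
$$|w|\le C_d|v|,\qquad |Dw|\le C_d/\lambda+C|v|.$$
Fix $\beta\in C_c^\infty(0,1/2)$ with integral $1$, and define
$$W(\varphi_ty)=\beta(t)\,D\varphi_t(y)\,w(y).$$
In the coordinates $(y,t)$ we have $X+W=\partial_t+\beta w$. This proves the claim about the orbit. By (4), $\operatorname{div}W=0$.

The derivative of $y$ with respect to $x=\varphi_t(y)$ is $(D\varphi_t)^{-1}$ followed by the projection onto $\nu^\perp$ along $X(y)$. Its norm is at most $2e^{\Lambda/2}$. All terms of $DW$ that do not contain $Dw$ are bounded by $C|w|$. Therefore
$$\|W\|_{C^1}\le C_de^\Lambda/\lambda+Cr_0.$$
Choose $\lambda$, and then $r_0$, so that each term is at most $\varepsilon/2$. ∎

### 5.2. A linear lemma

The next lemma plays the role of Pugh's linear-algebra lemma. Its proof is an extremal argument of the kind used for John's ellipsoid.

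**Lemma 9.** *Let $P_1,\dots,P_N$ be linear isomorphisms from $\mathbb R^k$ onto Euclidean spaces, with $|P_n|\,|P_n^{-1}|\le\kappa$. There are a Euclidean norm $|\cdot|_*$ and constants $c_n>0$ such that, with $|v|_n=c_n|P_nv|$:*

1. *$|v|_*\le|v|_n$ for all $v$ and $n$;*
2. *every $v$ is a sum $v_1+\dots+v_N$ with $|v_n|_n\le(k/N)|v|_*$;*
3. *$|v|/(k\kappa)\le|v|_*\le|v|$ for all $v$.*

*Proof.* Let $Q$ minimize the proper function $\prod_n|QP_n^{-1}|$ on $SL_k(\mathbb R)$. Put $|v|_*=|Qv|$ and $c_n=|QP_n^{-1}|$. Property 1 holds, so the ellipsoid $E_n=\{Qv:|v|_n\le1\}$ lies in the unit ball.

Fix a unit vector $\xi$, and let $s_n=\max_{w\in E_n}\xi\cdot w\in[0,1]$. For $t>0$, compare $Q$ with $(1+t)^{-1/k}(I+t\xi\xi^{\mathsf T})Q$. Minimality gives
$$(1+t)^{2N/k}\le\prod_n\big(1+(2t+t^2)s_n^2\big).$$
Differentiating at $t=0$ yields $N/k\le\sum s_n^2\le\sum s_n$. This holds for every $\xi$, so the convex set $E_1+\dots+E_N$ contains the ball of radius $N/k$. That is property 2.

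Rescale all the new norms by one common factor so that $\max_{|v|=1}|v|_*=1$. Property 1 gives $c_n|P_n|\ge1$, and hence $|v|\le\kappa|v|_n$. Property 2 now gives $|v|\le k\kappa|v|_*$. ∎

### 5.3. A tower with a uniform margin

**Lemma 10.** *For every integer $L\ge2$ there is an integer $T=T(d,\Lambda,L)>2L+1$ with the following property. For all $X,\delta$ as above and all small $r>0$, there are $m>0$, points $z_i\in G_1$ and relatively open sets $\Sigma_i\subset D(z_i,2r)$ such that:*

**(T1)** *the map $(y,t)\mapsto\varphi_t(y)$ is injective on $\big(\bigsqcup_i\Sigma_i\big)\times[0,L]$;*

**(T2)** *for each $x\in G_0$ there are three different indices $i$ for which $\varphi_{[0,T-2]}(x)$ contains a point $a\in\Sigma_i$ with $H(z_i)\cap B(a,m)\subset\Sigma_i$.*

*Proof.* **Step 1: discs and colours.** This step works for any $T>2L+1$, and produces a number $K$ that is independent of $T$ and $\delta$.

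Put $s=re^{-2\Lambda}/4$ and $U(z)=\varphi_{[-1,1]}(B(z,s))$. Choose a maximal family of points $z_i\in G_1$ for which the sets $U(z_i)$ are disjoint. These points are $2s$-separated.

If $x\in G_1$, then $U(x)$ meets some $U(z_i)$. So $|\varphi_tx-z_i|<r/2$ for some $|t|\le2$. By (F1),
$$\text{the orbit of each }x\in G_1\text{ meets some }D(z_i,r)\text{ at a time in }[-3,3].\tag{5}$$

For $i\ne j$, write $i\sim j$ if $\varphi_t(D(z_i,2r))$ meets $D(z_j,2r)$ for some $|t|\le L$. In this case, for small $r$,
$$U(z_j)\subset\varphi_{[-L-2,L+2]}\big(D(z_i,10e^{\Lambda L}r)\big),\qquad |X(z_j)|\ge\tfrac12e^{-\Lambda L}|X(z_i)|.$$
By (4), the containing set has volume at most $C(d,\Lambda,L)\,r^k|X(z_i)|$. By (4) and (F2), $U(z_j)$ has volume at least $c_d\,s^k|X(z_j)|$.

Since the $U(z_j)$ are disjoint, each $i$ has fewer than $K=K(d,\Lambda,L)$ neighbours. Choose colours $c(i)\in\{1,\dots,K\}$ so that neighbours have different colours. Now fix
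$$\ell=(K+1)(L+1)+3,\qquad T=2\ell(4d+3)+2.$$

For $i\sim j$, (F1) gives a Poincaré map $\pi_{ij}:D(z_i,2r)\to D(z_j,r_0)$ with transit times in $[-L-1,L+1]$. These maps have a common Lipschitz constant $C_0\ge1$. By (F2), if $y\in D(z_i,2r)$ and $\varphi_ty\in D(z_j,2r)$ with $|t|\le L$, then $\varphi_ty=\pi_{ij}(y)$.

**Step 2: radii in general position.** For $r_i\in[r,2r]$, put $D_i=D(z_i,r_i)$. Call the boundary of $D_i$ in $H(z_i)$ its *rim*. We claim that, for some $0<\mu<r$ and some choice of radii,
$$\text{no orbit arc of duration }T\text{ is at distance}<\mu\text{ from more than }d\text{ rims}.\tag{6}$$

Choose the $r_i$ independently and uniformly. In this step constants may depend on $r$, but not on $\mu$.

Fix $x$ and $i$. By (F2), the arc $\varphi_{[-1,T+1]}(x)$ crosses $D(z_i,2r_0)$ at most twice. Suppose $\varphi_{[0,T]}(x)$ comes within $(1+e^{\Lambda T})\mu$ of the $i$-th rim. Then, by (F1), $r_i$ is within $C\mu$ of the distance from $z_i$ to one of these crossings. This has probability at most $C\mu$.

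For each unit lattice cube, consider the event that (6) fails for some arc starting in that cube. It depends only on the boundedly many $r_i$ with $z_i$ within a bounded distance of the cube. Approximate the starting point by a point of a $\mu$-net of the cube. By independence, the event has probability at most
$$C\mu^{-d}\mu^{d+1}=C\mu.$$
Each event shares variables with a bounded number of the others. For small $\mu$, the local lemma shows that any finite family of these events can be avoided. The events are open in the compact product space $\prod_i[r,2r]$, so all can be avoided at once. This proves (6).

**Step 3: greedy marking.** By induction on the colour, define
$$S_i=\{y\in D_i:\ \pi_{ij}(y)\notin S_j\text{ for all }j\sim i\text{ with }c(j)<c(i)\}.$$
Let $\Sigma_i$ be the interior of $S_i$ in $H(z_i)$. By construction, no orbit arc of duration at most $L$ joins $S_i$ to $S_j$ for $i\ne j$. Together with (F2), this gives (T1). Also, every visit to some $D_i$ is within time $L+1$ of a visit to some $S_j$.

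We need the following stability property.

> Let $y\in H(z_i)$, and suppose that $\varphi_ty$ is at distance at least $\mu$ from all rims for $|t|\le c(i)(L+1)$. Then the indicator of $S_i$ is constant on $H(z_i)\cap B(y,\mu C_0^{-c(i)})$.

We prove it by induction on $c(i)$. The disc in question misses the rim of $D_i$, so it lies either outside or inside $D_i$. In the first case the indicator is zero. In the second case, apply the induction hypothesis at $\pi_{ij}(y)$ for each neighbour $j$ of smaller colour, and use that $\pi_{ij}$ is $C_0$-Lipschitz. Each condition in the definition of $S_i$ is then constant on the disc.

Put $m=\mu C_0^{-K}$.

**Step 4: proof of (T2).** Let $x\in G_0$. By (6), (F1) and (F2), the times $t\in[0,T]$ at which $\varphi_tx$ is at distance less than $\mu$ from a rim are covered by at most $2d$ intervals of length $1/5$.

Divide $[0,T-2]$ into $4d+3$ windows of length $2\ell$. Each of the short intervals meets at most two windows. So at least three windows contain no such time.

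At the midpoint of one of these windows the orbit is in $G_1$. By (5) and Step 3, it visits a point $a$ of some $S_j$ within time $L+4$ of the midpoint. By the choice of $\ell$, the stability property applies at $a$. Hence $H(z_j)\cap B(a,m)\subset\Sigma_j$.

The three windows give three distinct times. By (F2), they give three distinct indices. ∎

### 5.4. Moving the jumps to the tower

Take $\lambda$ from Lemma 8. Fix
$$\theta=\frac1{30k},\qquad M=(1+6/\theta)^k,\qquad\text{and an integer } N\ge2(14\lambda)^M.$$
Apply Lemma 10 with $L=N+1$. This determines $T=T(d,\Lambda,\varepsilon)$.

For each $i$ and $1\le n\le N$, let $h_n:D(z_i,2r)\to D(\varphi_nz_i,r_0)$ be the Poincaré map with transit time within $1/10$ of $n$. We suppress $i$ from the notation. Put $P_n=Dh_n(z_i)$, so that $|P_n^{\pm1}|\le e^{\Lambda N}$. Take $r$ so small that these maps are defined and
$$\tfrac12|P_n(y-y')|\le|h_ny-h_ny'|\le2|P_n(y-y')|\quad\text{on }D(z_i,2r).\tag{7}$$

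Lemma 9 gives norms $|\cdot|_*$ and $|\cdot|_n$ on each $H(z_i)$. For $y\in\Sigma_i$, let $\rho(y)$ be the $|\cdot|_*$-distance from $y$ to $H(z_i)\setminus\Sigma_i$. This function is $1$-Lipschitz for $|\cdot|_*$. At the points $a$ in (T2),
$$\rho(a)\ge m/(ke^{2\Lambda N}).\tag{8}$$

Now let $(x_j)$ be an $(\eta,\delta)$-pseudo-orbit from $p$ to $q$. The *boxes* $\varphi_{[0,L]}(\Sigma_i)$ are disjoint. Discard the at most two indices whose boxes contain $p$ or $q$. Let $\Sigma$ be the union of the remaining $\Sigma_i$. In (T2), at least one index survives.

We build a path from $p$ to $q$ that follows $X$ and jumps only inside $\Sigma$. Follow $X$ up to the first $x_j$ with $x_{j+1}\ne\varphi_1x_j$. Then $x_j\in G_0$, and at least $T$ terms follow it. Continue along $X$ to a point $a=\varphi_t(x_j)\in\Sigma_i$ given by (T2).

Put $l=\lceil t\rceil+1\le T$. Then $|x_{j+l}-\varphi_lx_j|\le C\eta$. By (F1), for small $\eta$ the backward orbit of $x_{j+l}$ meets $H(z_i)$ at a point $b$ with $|b-a|\le C\eta$, at a time within $1/10$ of $t-l$. By (8), we can fix $\eta$, independently of the pseudo-orbit, so that always
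$$|b-a|_*\le\theta\rho(a).\tag{9}$$
Jump from $a$ to $b$, follow $X$ to $x_{j+l}$, and repeat.

If this path never meets $\Sigma$, it is an orbit and $W=0$ works. Otherwise record each of its visits to $\Sigma$ as a *passage* $(a,b)$, with *entry* $a$ and *exit* $b$. A visit without a jump has $a=b$. By (T1) there are finitely many passages, and they all satisfy (9). They form an *itinerary*, by which we mean:

* the forward $X$-orbit of $p$ first meets $\Sigma$ at the first entry;
* the forward $X$-orbit of each exit but the last next meets $\Sigma$ at the following entry;
* the forward $X$-orbit of the last exit reaches $q$ before meeting $\Sigma$ again.

Suppose two passages lie in the same $\Sigma_i$. We may replace them, and everything between them, by one passage with the earlier entry and the later exit. Such a *shortcut* again gives an itinerary.

### 5.5. First round of shortcuts

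Take the first passage $(a,b)$. Let $(a',b')$ be the last passage in the same $\Sigma_i$ with $|a'-a|_*\le\theta\rho(a)$; it may be $(a,b)$ itself. Shortcut to $(a,b')$. Do the same with the next remaining passage, and so on.

Afterwards every passage satisfies $|b-a|_*\le3\theta\rho(a)$. The entries $a,\tilde a$ of distinct passages in the same $\Sigma_i$ satisfy
$$|a-\tilde a|_*>\theta\min(\rho(a),\rho(\tilde a)).\tag{10}$$

By Lemma 9, subdivide each passage as $a=y_0,y_1,\dots,y_N=b$ with
$$|y_n-y_{n-1}|_n\le\frac{\rho(a)}{10N},\qquad\text{and hence}\qquad|y_n-a|_*\le\frac{\rho(a)}{10}.\tag{11}$$
Call $(y_{n-1},y_n)$ its *step of level $n$*. Call the steps present at this stage *original*.

**Packing bound.** *For $y\in\Sigma_i$ and any $n$, at most $M$ original steps of level $n$ in $\Sigma_i$ start within $|\cdot|_*$-distance $\rho(y)/2$ of $y$.*

Indeed, by (11), the corresponding entries satisfy $\rho(y)/3\le\rho(a)\le2\rho(y)$ and $|a-y|_*\le\rho(y)$. By (10), they are $\theta\rho(y)/3$-separated. Comparing volumes gives the bound $(1+6/\theta)^k=M$.

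### 5.6. Second round of shortcuts

The *ball* of a level-$n$ step $(y,y')$ in $\Sigma_i$ is
$$\{w\in H(z_i):\ |w-y|_n\le4\lambda|y'-y|_n\}.$$
It may be a single point.

Suppose two passages in the same $\Sigma_i$ have level-$n$ steps whose balls meet. Let $(y,y')$ be the step of the earlier passage and $(z,z')$ that of the later one. Shortcut the two passages, and subdivide the new passage as follows. It uses the steps of the earlier passage below level $n$, the step $(y,z')$ at level $n$, and the steps of the later passage above level $n$.

Each shortcut reduces the number of passages, so the process stops. At the end, for each $i$ and $n$, the balls of the level-$n$ steps are disjoint.

We must check that the steps stay short. Put $\alpha_j=(14\lambda)^{j-1}/N$. Then
$$\alpha_{M+1}\le\tfrac12,\qquad 4\lambda\alpha_M\le\tfrac17.$$

**Invariant.** *Each current level-$n$ step $(y,y')$ in $\Sigma_i$ carries a nonempty set $I$ of at most $M$ original level-$n$ steps in $\Sigma_i$. Different current steps carry disjoint sets. The point $y'$ and the starting points of all steps in $I$ lie within $|\cdot|_n$-distance $\alpha_{|I|}\rho(y)$ of $y$.*

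Initially each step carries itself, and the invariant follows from (11).

A shortcut at level $n$ creates exactly one new step, $(y,z')$. Every other step is kept or deleted. Let the new step carry $I\cup I'$, where $I$ and $I'$ were carried by $(y,y')$ and $(z,z')$. Put $j=\max(|I|,|I'|)\le M$. Since the two balls meet,
$$|y-z|_*\le|y-z|_n\le4\lambda\alpha_j\big(\rho(y)+\rho(z)\big).$$
As $4\lambda\alpha_j\le1/7$ and $\rho$ is $1$-Lipschitz, this gives $\rho(z)\le2\rho(y)$.

So $z'$ and the starting points of all steps in $I\cup I'$ lie within $|\cdot|_n$-distance
$$(12\lambda+2)\,\alpha_j\,\rho(y)\le\alpha_{j+1}\,\rho(y)\le\rho(y)/2$$
of $y$. The packing bound gives $|I\cup I'|\le M$. Since $I$ and $I'$ are disjoint and nonempty, $|I\cup I'|\ge j+1$. The invariant is preserved.

In particular, the ball of every final step $(y,y')$ lies within $|\cdot|_*$-distance $\rho(y)/7$ of $y$. It is therefore contained in $\Sigma_i$.

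### 5.7. The perturbation

Consider a final level-$n$ step $(y,y')$. By (7) and openness of $h_n$, the image of its ball under $h_n$ contains the closed disc centred at $h_ny$ of radius
$$2\lambda|P_n(y'-y)|\ge\lambda|h_ny'-h_ny|.$$
Apply Lemma 8 at $\varphi_n(z_i)\in G_2$, with $a=h_ny$ and $b=h_ny'$.

In the coordinates $\Sigma_i\times[0,L]$ of (T1), this push takes place over the ball of the step, at times in $[n-\frac1{10},\,n+\frac35]$. These regions are pairwise disjoint. Indeed, different boxes are disjoint, different levels use disjoint time intervals, and balls at the same level in one box are disjoint.

Let $W$ be the sum of these finitely many perturbations. It is smooth, compactly supported and divergence-free, and $\|W\|_{C^1}\le\varepsilon$. It vanishes outside the boxes that were not discarded, and in particular at $p$.

An $(X+W)$-orbit that arrives at the entry $y_0$ of a final passage is moved, at level $n$, from the $X$-orbit of $y_{n-1}$ to that of $y_n$. No other push affects it. It therefore leaves the box on the $X$-orbit of the exit $y_N$.

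Outside the boxes the orbit follows $X$, and it can enter a box only through $\Sigma$. Since $p$ and $q$ lie outside the boxes, the definition of an itinerary shows that the $(X+W)$-orbit of $p$ runs through all the final passages in order and then reaches $q$.

This proves Proposition 7, and completes the proofs of Theorems 1 and 2. ∎
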